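\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Linear sections of the compact classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that every linear space of real or complex $n\times n$ matrices of codimension less than $n$ contains an orthogonal, respectively unitary, matrix. The bound is sharp and extends to rectangular and quaternionic matrices. In particular, for $k\le n$, the largest subspace of $\C^n\otimes\C^k$ without maximally entangled states has dimension $n(k-1)$. We also obtain a Lefschetz theorem for linear sections of Stiefel manifolds, and show that linear images of the classical groups are approximately convex up to nearly the same threshold.
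\end{abstract}

\section{Introduction}

By a theorem of Dieudonn\'e and Flanders \cite{Dieu,Flan}, a linear space of $n\times k$ matrices, $k\le n$, of codimension less than $n$ contains a matrix of rank $k$. The matrices with vanishing first column show that the bound cannot be improved. We consider the metric form of this problem: which codimension guarantees that the space contains an \emph{isometry}? In quantum information theory, complex isometries correspond to maximally entangled states. The extremal dimensions of subspaces with bounded Schmidt rank were found in ref.~\cite{CMW}. Subspaces without maximally entangled states appear in ref.~\cite{BS} as complements of unextendible bases, but their largest dimension has not, to our knowledge, been determined.

The difficult case is that of square matrices. A Borsuk--Ulam argument with the cohomology of the projective groups \cite{BB} applies when the complex codimension is less than the largest prime power dividing $n$, or, for real matrices, when the codimension is less than the largest power of $2$ dividing $n$. For general $n$, the closest result known to us is that of Lau, Ng and Tsing \cite{LNT}. They proved that the image of $SO(n)$ under a linear map to $\R^c$, $c\ge3$, is star-shaped about the origin, and hence contains it, if $n\ge2^{c-1}$. Here we show that the threshold for isometries equals the threshold for matrices of full rank, for all $n$ and $k$. Below the threshold, the isometries in the subspace carry the low homotopy groups of the whole Stiefel manifold. The same method handles affine subspaces and replaces the exponential bound of \cite{LNT} by a linear one.

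We apply Morse theory to the squared distance from the subspace, in the spirit of the Andreotti--Frankel proof of the Lefschetz theorem \cite{AF}. Minimization of a sum of squares also underlies Roudneff's proof of Tverberg's theorem \cite{Roud}, and Liu \cite{Liu} has recently used its second variation to find scalar compressions of rank two. In our problem, the Morse index is bounded by counting pairs of numbers with positive sum. The count falls short by one for four groups, which we treat with Steenrod squares.

\section{Height functions on Stiefel manifolds \cite{Fr}}

This section fixes the notation and rederives the classical facts that we need. Let $\F$ be $\R$, $\C$ or $\Hq$, of real dimension $\beta=1$, $2$ or $4$. For $1\le k\le n$, let $M$ be the real vector space of $n\times k$ matrices over $\F$, with the scalar product
\begin{equation}
\langle X,Y\rangle=\re\tr X^*Y .
\end{equation}
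We write $|X|$ for the associated norm and $\|X\|$ for the operator norm. Recall that $\re\tr$ is cyclic also over $\Hq$. The isometries form the Stiefel manifold
\begin{equation}
V=\{\,X\in M\ |\ X^*X=1\,\},
\end{equation}
which for $k=n$ is the group $O(n)$, $U(n)$ or $Sp(n)$. Its tangent space $T_X$ at $X$ consists of the matrices $Z$ with $X^*Z+Z^*X=0$. Its normal space consists of the matrices $XH$ with $H=H^*$.

For $A\in M$, consider the height function $\ell_A(X)=\langle A,X\rangle$ on $V$. A point $X$ is critical exactly when
\begin{equation}\label{crit}
A=XH,\qquad H=H^*,
\end{equation}
and then $\ell_A(X)=\tr H$. A curve in $V$ passing through $X$ with velocity $Z$ and acceleration $W$ satisfies $X^*W+W^*X=-2Z^*Z$. Hence
\begin{equation}\label{hess}
\langle A,W\rangle=\re\tr HX^*W=-q_H(Z),\qquad\text{where}\quad q_H(Z)=\re\tr HZ^*Z ,
\end{equation}
so that the Hessian of $\ell_A$ at $X$ is $-q_H$.

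Let $h_1\ge\dots\ge h_k$ be the eigenvalues of $H$. Multiplying on both sides by unitary matrices over $\F$, we may suppose that $H=\diag(h_1,\dots,h_k)$ and $X=\binom{1}{0}$. Then $Z=\binom{\Omega}{B}$ with $\Omega^*=-\Omega$, and
\begin{equation}\label{diagq}
q_H(Z)=\sum_{i<j}(h_i+h_j)\,|\Omega_{ij}|^2+\sum_j h_j\Big(|\Omega_{jj}|^2+\sum_l|B_{lj}|^2\Big).
\end{equation}
The largest dimension of a subspace of $T_X$ on which $q_H$ is positive definite is therefore
\begin{equation}\label{iota}
\iota=\beta p+\gamma a,\qquad \gamma=\beta(n-k+1)-1,
\end{equation}
where
\begin{equation}\label{pa}
p=\#\{\,(i,j)\ |\ i<j,\ h_i+h_j>0\,\},\qquad a=\#\{\,j\ |\ h_j>0\,\}.
\end{equation}
By the index of a critical point, degenerate or not, we mean the largest dimension of a subspace on which the Hessian is negative definite. Thus $\iota$ is the index of $\ell_A$ at $X$.

Suppose now that $k=n$. We call $A$ generic if its singular values are distinct and non-zero. Such an $A$ may be taken real and diagonal. Eq.~(\ref{crit}) gives $H^2=A^2$, so $H$ commutes with $A^2$ and is real and diagonal. The critical points are then the $2^n$ matrices $\diag(\pm1,\dots,\pm1)$, and they are non-degenerate by (\ref{diagq}). The mod $2$ Betti numbers of each of $O(n)$, $U(n)$ and $Sp(n)$ also add up to $2^n$ \cite{MT}. So a generic height function is a perfect Morse function over $\Z_2$. In particular, the mod $2$ cohomology of the group maps onto that of every regular sublevel set.

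\section{Linear and affine sections}

Let $S\subset M$ be a real linear subspace of real codimension $c\ge1$, and let $P$ be the orthogonal projection onto $S^\perp$. Fix $Y\in M$ with $\|Y\|\le t<1$. The intersection of $V$ with $Y+S$ is the zero set of the function
\begin{equation}\label{f}
f(X)=\tfrac12\,|P(X-Y)|^2,\qquad X\in V .
\end{equation}
Linear sections correspond to $Y=0$ and $t=0$. The gradient of $f$ in $M$ is $A=P(X-Y)$. At a critical point, $A$ has the form (\ref{crit}), and we use the notation $h_j$, $p$, $a$, $\iota$ for the corresponding $H$.

\head{Lemma 1.} At a critical point with $f(X)>0$,
\begin{equation}\label{pos}
\sum_jh_j+t\sum_j|h_j|>0,
\end{equation}
and the index of $f$ is at least $\iota-c+1$.

\head{Proof.} Let $e_j$ be orthonormal eigenvectors of $H$. Then
\begin{equation}
2f(X)=\langle X-Y,XH\rangle=\sum_jh_j\big(1-\re\,(Ye_j)^*Xe_j\big).
\end{equation}
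Since $|(Ye_j)^*Xe_j|\le t$, this gives (\ref{pos}). By (\ref{hess}), the Hessian of $f$ is
\begin{equation}
Z\ \longmapsto\ |PZ|^2-q_H(Z).
\end{equation}
The vector $A\in S^\perp$ is non-zero, and $\langle PZ,A\rangle=\langle Z,A\rangle=0$ for $Z\in T_X$. So $P$ has rank at most $c-1$ on $T_X$. Take a subspace of $T_X$ of dimension $\iota$ on which $q_H$ is positive definite. Its intersection with $\ker P$ has dimension at least $\iota-c+1$, and the Hessian is negative definite there. \eop

We next need a lower bound for $\iota$. Put
\begin{equation}
\epsilon=\begin{cases}1&\text{if $V=O(3)$, $O(5)$, $U(3)$ or $Sp(3)$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The first line refers only to square matrices, $k=n$.

\head{Lemma 2.} Let $h_1\ge\dots\ge h_k$ be real numbers, and define $p$ and $\iota$ by (\ref{pa}) and (\ref{iota}).
\begin{enumerate}
\item[(i)] If $\sum_jh_j>0$, then $\iota\ge\beta n-1-\epsilon$.
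\item[(ii)] If (\ref{pos}) holds with $t=1-2r/k$ for a real number $1\le r\le k/2$, then
\begin{equation}
p\ \ge\ \min\big\{\,k(1-1/r),\ r(r-1)/2\,\big\}.
\end{equation}
\end{enumerate}

\noindent The count behind part (i) is the case of pairs in the Manickam--Mikl\'os--Singhi problem, see \cite{BM,MS}. Appendix A contains a direct proof of both parts. We can now state the main result.

\head{Theorem 1.} A real linear subspace $S\subset M$ of real codimension $c<\beta n$ meets every connected component of $V$. The subspace of matrices with vanishing first column has real codimension $\beta n$ and misses $V$.

\head{Proof.} Take $Y=0$ and minimize $f$ over a component of $V$. If the minimum were positive, Lemmas 1 and 2 would give it index at least $\beta n-c-\epsilon$. A minimum has index $0$, so this is impossible unless $\epsilon=1$ and $c=\beta n-1$. Those four cases are settled in Sect.~4. \eop

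\noindent For complex subspaces of complex matrices, $c$ is even and Sect.~4 is not needed. Since the bound on the index holds at every critical point outside $S$, it also controls the topology of the section.

\head{Theorem 2.} Let $S\subset M$ be a real linear subspace of real codimension $c\ge1$. Up to homotopy, $V$ is obtained from $V\cap S$ by attaching cells of dimension at least $\beta n-c-\epsilon$. In particular, the pair $(V,V\cap S)$ is $(\beta n-c-1-\epsilon)$-connected.

\medskip\noindent No transversality is assumed. The passage from the index bound to Theorem 2 is carried out in Appendix B.

\head{Remark.} For $\epsilon=0$, the range in Theorem 2 is sharp for every $1\le c<\beta n$. Let $S$ be given by the vanishing of $c$ real coordinates of the first column. That column fibers $V$ over $S^{\beta n-1}$, so
\begin{equation}
\pi_i(V,V\cap S)\cong\pi_i(S^{\beta n-1},S^{\beta n-1-c}),
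\end{equation}
which is non-trivial for $i=\beta n-c$.

The correction $\epsilon$ cannot be dropped either. Take the hyperplane $S=A^\perp$, with $A=\diag(4,3,-5)$ for $n=3$ and $A=\diag(7,6,5,-8,-9)$ for $O(5)$. Then $A$ is generic, $0$ is a regular value of $\ell_A$, and the identity is a critical point of positive value and of index $\beta n-2$. As $\ell_A$ is perfect, $H_{\beta n-2}(V,\{\ell_A\le0\};\Z_2)\ne0$. By excision, this group is a quotient of $H_{\beta n-2}(V,V\cap S;\Z_2)$.
\medskip

We turn to affine sections. They describe the linear images of the groups, whose convexity properties are of interest in optimization \cite{RSW}. Let $\mathcal B=\{\,Y\ |\ \|Y\|\le1\,\}$.

\head{Theorem 3.} Let $G$ be $SO(n)$, $U(n)$ or $Sp(n)$, and let $L:M\to\R^c$ be real linear, with $s=c/\beta<n$. If the number
\begin{equation}
t=1-2\max\Big\{\frac{1+\sqrt{2s}}{n}\,,\ \frac1{n-s}\Big\}
\end{equation}
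is non-negative, then
\begin{equation}
t\,L(\mathcal B)\ \subset\ L(G)\ \subset\ L(\mathcal B).
\end{equation}

\head{Proof.} Only the first inclusion requires an argument, and we may suppose $L\ne0$. Take $S=\ker L$, of codimension at most $c$, and $\|Y\|\le t$. We have $t=1-2r/n$ with $r=\max\{1+\sqrt{2s},\,n/(n-s)\}$. Both $r(r-1)/2$ and $n(1-1/r)$ are at least $s$. At a critical point with $f>0$, Lemmas 1 and 2(ii) give $\iota\ge\beta p\ge c$, so the index is positive. The minimum of $f$ on $G$ is therefore zero, that is, $L(Y)\in L(G)$. \eop

\head{Remark.} A loss of order $\sqrt s/n$ is unavoidable. For $2b\le n$, let $L(X)$ consist of the upper left $b\times b$ block of $X$ and of $\re\tr X$, so that $c=\beta b^2+1$. If that block vanishes for some $X\in G$, then the complementary diagonal block has rank at most $n-2b$ and norm at most $1$. Thus $\re\tr X\le n-2b$. It follows that $L(t\diag(0_b,1_{n-b}))\notin L(G)$ for $t>1-b/(n-b)$.
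\medskip

We close the section with two consequences of Theorem 1.

\head{Corollary 1.} Let $k\le n$. A subspace of $\C^n\otimes\C^k$ of dimension greater than $n(k-1)$ contains a purification of every density matrix on $\C^k$. The largest dimension of a subspace without maximally entangled states is $n(k-1)$.

\head{Proof.} Identify vectors with $n\times k$ matrices, so that the reduced state of $X$ is the transpose of $X^*X$. For a density matrix $\sigma$, the preimage of the subspace under $X\mapsto X\sigma^{1/2}$ has complex codimension less than $n$. It contains an isometry $X$, and $(X\sigma^{1/2})^*X\sigma^{1/2}=\sigma$. Maximally entangled states correspond to $\sigma=1/k$, and $\C^n\otimes\C^{k-1}$ contains none. \eop

\head{Corollary 2.} If $n\ge2c+2$, every linear image of $SO(n)$ in $\R^c$ is star-shaped about the origin. If $n\le c$, some image is not.

\head{Proof.} As in \cite{LNT}, we shrink a few columns at a time. Put $m=c+1$ and fix $0\le\tau\le1$. For a set $I$ of $2m$ indices, let $D_I$ be the diagonal matrix equal to $\tau$ on $I$ and to $1$ elsewhere. Let $J_U$ be the matrix with the block $\big(\begin{smallmatrix}0&-U^T\\U&0\end{smallmatrix}\big)$ on $I\times I$ and with zeros elsewhere. Given a linear map $L$ to $\R^c$ and $X\in SO(n)$, Theorem 1 provides $U\in O(m)$ with $L(XJ_U)=0$. Since $D_I+\sqrt{1-\tau^2}\,J_U\in SO(n)$, we obtain
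\begin{equation}
L(SO(n)D_I)\subset L(SO(n)).
\end{equation}
This holds for all $L$, so it may be iterated. The product of the $D_I$ over the $n$ cyclic shifts of one set $I$ is the scalar $\tau^{2m}$, which proves the first claim. For the second, map a matrix to its first column. \eop

\section{The four special groups}

It remains to prove Theorem 1 for $G=SO(3)$, $SO(5)$, $U(3)$ and $Sp(3)$ with $c=\beta n-1$. The second components of $O(3)$ and $O(5)$ are obtained by a change of sign. Throughout this section, cohomology is \v Cech cohomology with coefficients in $\Z_2$, and
\begin{equation}
m=\beta n-2,\qquad G_A=\{\,X\in G\ |\ \ell_A(X)\le0\,\}.
\end{equation}

\head{Lemma 3.} For every $A\in M$, the map $H^j(G,G_A)\to H^j(G)$ is injective for all $j$, and $H^j(G,G_A)=0$ for $j<m$.

\medskip\noindent The first assertion expresses the tightness of $G$ in the sense of Kuiper \cite{Kui}. The proof is given in Appendix B. We combine the sets $G_A$ into a family over the sphere of linear equations of $S$, as Agrachev does for systems of quadrics \cite{Agr}.

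\head{Lemma 4.} If a subspace $S$ of codimension $m+1$ misses $G$, then $H^m(G)$ contains a non-zero class annihilated by $\Sq^i$ for all $i>0$.

\head{Proof.} Let $\Sigma\cong S^m$ be the unit sphere of $S^\perp$, and define $\phi:G\to\Sigma$ by $\phi(X)=PX/|PX|$. It suffices to show that $\phi^*:H^m(\Sigma)\to H^m(G)$ is non-zero. Put
\begin{equation}
W_0=\{(B,A)\in\Sigma\times\Sigma\ |\ \langle A,B\rangle>0\},\qquad
W=\{(X,A)\in G\times\Sigma\ |\ \langle A,X\rangle>0\}.
\end{equation}
The first projection makes $W_0$ a bundle of open $m$-discs over $\Sigma$, and $W$ is its pullback by $\phi$. The Thom class $\theta\in H^m_c(W)$ is non-zero. It is the pullback of the Thom class of $W_0$ under the proper map $\phi\times1$.

Now consider the second projection $\pi:W\to\Sigma$. Its fiber over $A$ is $G\setminus G_A$, so the stalk of $R^j\pi_!\Z_2$ at $A$ is $H^j_c(G\setminus G_A)=H^j(G,G_A)$. These groups vanish for $j<m$ by Lemma 3. The Leray spectral sequence then gives
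\begin{equation}
H^m_c(W)\cong H^0(\Sigma,R^m\pi_!\Z_2).
\end{equation}
Hence $\theta$ restricts to a non-zero class in $H^m(G,G_A)$ for some $A$. By Lemma 3 again, the image of that class in $H^m(G)$ is non-zero. On the other hand, the restriction is the pullback by $\phi$ of a compactly supported class on the open hemisphere centered at $A$. Its image in $H^m(G)$ therefore lies in $\phi^*H^m(\Sigma)$. \eop

We check that none of the four groups has such a class. Their cohomology rings and Steenrod squares are classical, see \cite{MT}. Subscripts indicate degrees.

\subsection{Group $SO(3)$}

Here $m=1$ and $H^*(G)=\Z_2[x_1]/(x_1^4)$. The only non-zero class of degree $1$ satisfies $\Sq^1x_1=x_1^2\ne0$.

\subsection{Group $SO(5)$}

Here $m=3$ and $H^*(G)=\Z_2[x_1,x_3]/(x_1^8,x_3^2)$, with $\Sq^1x_3=x_1^4$ and $\Sq^2x_3=0$. For $u,v\in\Z_2$,
\begin{equation}
\Sq^2(ux_1^3+vx_3)=u\,x_1^5,\qquad \Sq^1(ux_1^3+vx_3)=(u+v)\,x_1^4 .
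\end{equation}
Both vanish only for $u=v=0$.

\subsection{Group $U(3)$}

Here $m=4$ and $H^*(G)$ is the exterior algebra on $x_1,x_3,x_5$, with $\Sq^2x_3=x_5$. The only non-zero class of degree $4$ is $x_1x_3$, and
\begin{equation}
\Sq^2(x_1x_3)=x_1x_5\ne0 .
\end{equation}

\subsection{Group $Sp(3)$}

Here $m=10$ and $H^*(G)$ is the exterior algebra on $x_3,x_7,x_{11}$, with $\Sq^4x_7=x_{11}$. For degree reasons, $\Sq^ix_3=0$ for $i>0$. The only non-zero class of degree $10$ is $x_3x_7$, and
\begin{equation}
\Sq^4(x_3x_7)=x_3x_{11}\ne0 .
\end{equation}
Together with Lemma 4, this completes the proof of Theorem 1.

\section{Conclusions}

Over each of $\R$, $\C$ and $\Hq$, exactly $\beta n$ real homogeneous linear equations are needed to exclude all $n\times k$ isometries. Unlike the cohomological bounds recalled in the Introduction, the answer does not depend on the prime factors of $n$. For $\epsilon=0$, the proof shows more: below the threshold, every local minimum of the distance to the subspace is a solution, and the connectivity of the solution set is bounded optimally by Theorem 2. For inhomogeneous equations, Theorem 3 guarantees a solution whenever the affine subspace meets the ball of radius $t$. We have seen that the term of order $\sqrt s/n$ in $1-t$ is necessary. We do not know whether the term $1/(n-s)$, which matters only close to the threshold, is necessary as well, nor what the exact bound in Corollary 2 is.

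\appendix
\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}

\noindent{\bf Proof of Lemma 2.}\ \ Assume (\ref{pos}) with $0\le t<1$, and put $\rho=(1+t)/(1-t)$. Let $h_+$ be the sum of the positive $h_j$, and $h_-$ the sum of the absolute values of the negative ones. Then (\ref{pos}) reads $\rho h_+>h_-$. In particular, $a\ge1$. For $1\le i\le a$, put
\begin{equation}
N_i=\#\{\,j\ |\ h_j\le-h_i\,\}.
\end{equation}
We claim that $N_i<\rho i$ for some $i\le a$. Otherwise, for every $y>0$, the choice $i=\#\{j\,|\,h_j\ge y\}$ would give
\begin{equation}
\#\{\,j\ |\ h_j\le-y\,\}\ \ge\ \rho\ \#\{\,j\ |\ h_j\ge y\,\},
\end{equation}
the case $i=0$ being trivial. Integration over $y$ would yield $h_-\ge\rho h_+$, a contradiction.

Fix such an $i$. All pairs among the first $i$ numbers have positive sum. So does each of these numbers with each of the $k-i-N_i$ later ones that exceed $-h_i$. Hence
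\begin{equation}\label{count}
a\ge i,\qquad p\ \ge\ \binom i2+i\,(k-i-N_i),\qquad k-i-N_i\ge0 .
\end{equation}

(i) Here $\rho=1$, so $N_i\le i-1$ and
\begin{equation}
p\ \ge\ g(i)=\binom i2+i\,\max\{k-2i+1,\,0\}.
\end{equation}
The function $g$ is concave for $1\le i\le(k+1)/2$ and increasing afterwards, and $g(1)=k-1$. If $k=2l$, then
\begin{equation}
g(l)=g(l+1)=\binom{l+1}2=k-1+\tfrac12(l-1)(l-2)\ \ge\ k-1 .
\end{equation}
If $k=2l-1$, then
\begin{equation}
g(l)=\binom l2=k-1+\tfrac12(l-1)(l-4),
\end{equation}
which is at least $k-1$ unless $k=3$ or $5$. The values of $g$ are $2,1,3$ for $k=3$ and $4,5,3,6,10$ for $k=5$. So $p\ge k-1$ unless $(k,i)=(3,2)$ or $(5,3)$, and in these two cases $p\ge k-2$.

If $p\ge k-1$, then $\iota\ge\beta(k-1)+\gamma=\beta n-1$. In the two remaining cases,
\begin{equation}
\iota\ \ge\ \beta(k-2)+\gamma i\ =\ \beta n-1+\big[(i-1)\gamma-\beta\big].
\end{equation}
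For $n>k$ we have $\gamma\ge2\beta-1\ge\beta$, and the bracket is non-negative. For $n=k=3$ it equals $-1$. For $n=k=5$ it equals $\beta-2$. In all cases it is at least $-\epsilon$.

(ii) Here $1+\rho=k/r$. If $i\ge r$, then $p\ge r(r-1)/2$ by (\ref{count}). If $1\le i<r$, then (\ref{count}) and $N_i<\rho i$ give
\begin{equation}
p\ \ge\ \tfrac12\,i(i-1)+ik\,(1-i/r).
\end{equation}
The right-hand side is concave in $i$, because $k/r\ge2$. Its values at $i=1$ and $i=r$ are $k(1-1/r)$ and $r(r-1)/2$. \eop

\section*{Appendix B}
\setcounter{section}{2}\setcounter{equation}{0}

\noindent{\bf Proof of Theorem 2.}\ \ Put $\mu=\beta n-c-\epsilon$, and take $Y=0$ in (\ref{f}). By Lemmas 1 and 2(i), every critical point of $f$ outside $S$ has index at least $\mu$. Since $f$ is a polynomial on a compact real algebraic manifold, it has finitely many critical values. Moreover, for small $\delta>0$, the inclusion of $V\cap S=f^{-1}(0)$ into $\{f\le\delta\}$ is a homotopy equivalence \cite{Dur}. Choose such a $\delta$ with no critical value in $(0,2\delta]$.

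The critical points outside $S$ form a compact subset of $\{f>2\delta\}$. By a $C^2$-small perturbation with compact support in $\{f>2\delta\}$, we obtain a function $\tilde f$ with $\{\tilde f\le\delta\}=\{f\le\delta\}$ and with only non-degenerate critical points outside this set. A lower bound on the index of the critical points in a compact set persists under $C^2$-small perturbations, see Lemma 22.4 of \cite{Mil}. So these points have index at least $\mu$, and Morse theory for $\tilde f$ gives the required cells. \eop

\noindent{\bf Proof of Lemma 3.}\ \ For $\nu\ge1$, choose a generic $A_\nu$ with $|\ell_{A_\nu}-\ell_A|\le\frac14\,4^{-\nu}$ on $G$. Choose also a regular value $\delta_\nu\in[4^{-\nu},\frac54\,4^{-\nu}]$ of $\ell_{A_\nu}$, and put $G_\nu=\{X\in G\,|\,\ell_{A_\nu}(X)\le\delta_\nu\}$. Within $G$,
\begin{equation}
\{\ell_A\le\tfrac34\,4^{-\nu}\}\ \subset\ G_\nu\ \subset\ \{\ell_A\le\tfrac32\,4^{-\nu}\},
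\end{equation}
so the compact sets $G_\nu$ decrease to $G_A$.

Since $\ell_{A_\nu}$ is perfect, the restriction $H^j(G)\to H^j(G_\nu)$ is onto for all $j$. At a critical point of $\ell_{A_\nu}$ outside $G_\nu$, we have $\tr H>\delta_\nu>0$. By Lemma 2(i), its index is at least $\beta n-2=m$. The restriction is therefore also injective for $j<m$. By continuity of \v Cech cohomology, $H^j(G_A)$ is the direct limit of the groups $H^j(G_\nu)$. Hence $H^j(G)\to H^j(G_A)$ is onto for all $j$ and injective for $j<m$. Both claims now follow from the exact sequence of the pair $(G,G_A)$. \eop

\end{document}
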